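\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ptl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of the $C^{\alpha}$ regularity for non-homogeneous
ultraparabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Zhang that
weak solutions of non-homogeneous ultraparabolic equations with measurable
coefficients are H\"older continuous. Local boundedness and the decay of the
oscillation both follow from one elementary energy inequality.
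\end{abstract}

{\small keywords: ultraparabolic equations, measurable coefficients,
$C^{\alpha}$ regularity}

\section{Introduction}

An ultraparabolic equation diffuses in only some of its variables, and a
drift carries the smoothing to the others. The basic example is Kolmogorov's
equation
\begin{equation}
\ptl_t u+x_1\ptl_{x_2}u-\ptl_{x_1}(a\,\ptl_{x_1}u)=0 .
\end{equation}
Wang and Zhang \cite{WZ} proved that weak solutions are H\"older continuous
when $a$ is only measurable and lies between two positive constants. The
purpose of this paper is to give a simpler proof of their theorem.

The theorem concerns the equation
\begin{equation}\label{eq}
\sum_{i,j=1}^{m_0}\ptl_{x_i}\big(a_{ij}(x,t)\ptl_{x_j}u\big)+Yu=0,
\qquad Y=\sum_{i,j=1}^N b_{ij}x_i\ptl_{x_j}-\ptl_t,
\end{equation}
in an open set $\Omega\subset\R^{N+1}$, where $1\le m_0\le N$, under two
hypotheses.

\medskip
$(H_1)$ The $m_0\times m_0$ matrix $a=(a_{ij})$ is measurable and symmetric,
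with eigenvalues in $[\la^{-1},\la]$ for some constant $\la\ge1$.

\medskip
$(H_2)$ The matrix $B=(b_{ij})$ is constant, and
\[
B=\begin{pmatrix}
\ast&B_1&0&\cdots&0\\
\ast&\ast&B_2&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
\ast&\ast&\ast&\cdots&B_d\\
\ast&\ast&\ast&\cdots&\ast
\end{pmatrix}.
\]
Here $B_k$ is an $m_{k-1}\times m_k$ block of rank $m_k$, the blocks $\ast$
are arbitrary, $m_0\ge\dots\ge m_d$ and $m_0+\dots+m_d=N$.

\medskip
The earlier proofs adapt the methods of De Giorgi \cite{DG}, Nash \cite{Na}
and Moser \cite{Mo}, and have two parts which use different tools. The first
part is local boundedness. It rests on a Sobolev type gain of integrability,
obtained in \cite{PP,CPP} from $L^p$ estimates for the potentials of the
fundamental solution and of its gradient. The second part is the spreading
of positivity. In \cite{WZ} it comes from a Poincar\'e type inequality for
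the logarithm of the solution, an argument later simplified in \cite{GI,AR}.
For the kinetic equation one may use instead an intermediate value lemma
\cite{GIMV}, trajectories \cite{GM,NZ,DMNZ}, or Nash's $G$ bound \cite{DN}.
Trajectories are extended in \cite{ADG} to all $d$ when the blocks $\ast$
vanish. The work closest to ours is that of Dietert and Hirsch \cite{DH}, who
carry out both parts by comparison with a smooth equation, and who spread
positivity by a smooth solution generated by the indicator function of a
level set. We borrow these two ideas. Their proof needs an $L^2$ to $L^p$
estimate for the smooth equation with a source in divergence form, a maximum
principle, the logarithmic transform, and gradient bounds for a dual problem.

Our proof rests on one observation. Let $f\ge0$ be a sub-solution and $g>0$
a super-solution, for two \emph{different} matrices satisfying $(H_1)$. If
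$q>0$ is small, then in coordinates which follow the drift
\[
\int f^2g^{-q}\quad\text{is non-increasing in time,}
\]
up to a cut-off term (Lemma 3.1). We use this twice. With $f$ rough and $g$
built from a Gaussian, it gives local boundedness (Lemma 3.2). With the roles
exchanged, it gives the spreading of positivity (Lemma 3.3). No Sobolev or
Poincar\'e inequality, potential estimate, logarithmic transform or
construction of trajectories is needed, and the only estimates used for the
Gaussian are bounds on its size. We quote no result of regularity theory.

Differentiating a convex function of two flows with different matrices is the
heat-flow method for Bellman functions; see Carbonaro and Dragi\v{c}evi\'c
\cite{CD}. For two solutions of the same equation and $q=1$, the observation
is the classical decay of the $\chi^2$-divergence, recently applied to
kinetic equations in non-divergence form in \cite{LMM}. Negative powers of
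super-solutions go back to Moser, and the truncations in Lemma 3.2 to De
Giorgi. What appears to be new is the use of the two-matrix inequality for
both parts of the regularity proof. Several of the papers above also treat
lower order terms, wider classes of solutions or sharp constants, which we do
not consider.

Write $D_{m_0}=(\ptl_{x_1},\dots,\ptl_{x_{m_0}})$. As in \cite{WZ}, a
\emph{weak solution} of \eqref{eq} is a function $u$ with
$u,D_{m_0}u,Yu\in L^2_{\rm loc}(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega \phi\,Yu-\langle aD_{m_0}u,D_{m_0}\phi\rangle=0
\qquad\text{for all }\phi\in C_0^\infty(\Omega).
\end{equation}

\begin{thm}
Assume $(H_1)$ and $(H_2)$. There is $\alpha\in(0,1)$, depending only on
$\la$ and $B$, such that every weak solution of \eqref{eq} agrees almost
everywhere with a function in $C^\alpha_{\rm loc}(\Omega)$. For open sets
$\Omega'\Subset\Omega''\Subset\Omega$,
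\[
\|u\|_{C^\alpha(\Omega')}\le C(\la,B,\Omega',\Omega'')\,\|u\|_{L^2(\Omega'')}.
\]
\end{thm}

\section{Some Preliminary Results}

In this section we remove the drift by a change of variables and write down
the Gaussian kernel. This material is classical (see \cite{LP}), and we prove
what we use. Unless stated otherwise, $c$ and $C$ are positive constants
depending only on $\la$ and on $B$ with its block sizes. Suprema, infima and
oscillations are essential ones, and $K_\rho=\{y\in\R^N:|y|<\rho\}$.

Let $\Pi:\R^N\to\R^{m_0}$ be the projection on the first $m_0$ coordinates.
For $0<r\le1$ put
\[
D_r={\rm diag}(rI_{m_0},r^3I_{m_1},\dots,r^{2d+1}I_{m_d}),\qquad
B^{(r)}=r^2D_rBD_r^{-1},
\]
\[
\sigma_r(t)=\Pi e^{tB^{(r)}}=r\,\Pi e^{r^2tB}D_r^{-1},\qquad
X=(X_1,\dots,X_{m_0})=\sigma_r(t)\nabla_y .
\]
For fixed $t$, each $X_i$ is a derivative in a fixed direction of $\R^N$.
Given $z_0=(x_0,t_0)$, define
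\begin{equation}\label{psi}
\Psi_r(y,t)=\big(e^{-r^2tB^T}(x_0+D_ry),\ t_0+r^2t\big),\qquad
U_r=u\circ\Psi_r .
\end{equation}
By the chain rule, $\ptl_tU_r=-r^2(Yu)\circ\Psi_r$ and
$XU_r=r(D_{m_0}u)\circ\Psi_r$. The Jacobian of $\Psi_r$ depends only on $t$,
so it can be absorbed in the test function. Thus \eqref{weak} says that $U_r$
is a weak solution of
\begin{equation}\label{flat}
\ptl_tU=\sum_{i,j=1}^{m_0}X_i(a_{ij}X_jU),
\end{equation}
where the new matrix, $a\circ\Psi_r$, still satisfies $(H_1)$. The next lemma
is the only place where $(H_2)$ is used.

\begin{lemma}
Let $\cC(s,t)=\int_s^t\sigma_r(\tau)^T\sigma_r(\tau)\,d\tau$. For $0<r\le1$,
$-1\le s<t\le1$ and $\xi\in\R^N$ we have $|\sigma_r(t)|\le C$ and
\begin{equation}\label{gram}
c\,(t-s)^{2d+1}|\xi|^2\le\langle\cC(s,t)\xi,\xi\rangle\le C(t-s)|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The block $(i,j)$ of $B^{(r)}$ is that of $B$ multiplied by $r^{2(i+1-j)}$.
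So $B^{(r)}$ extends continuously to $r\in[0,1]$, and always has the form
$(H_2)$ with the same $B_1,\dots,B_d$. This gives the upper bounds.

Split $\xi\neq0$ into blocks $\xi^0,\dots,\xi^d$, and let $\xi^k$ be the
first non-zero one. The $k$-th derivative of $\sigma_r(\tau)\xi$ at $\tau=0$
is $\Pi(B^{(r)})^k\xi=B_1\cdots B_k\xi^k$, which is non-zero because each
$B_j$ is injective. By compactness of $[0,1]\times\{|\xi|=1\}$,
\[
\int_0^2|\sigma_r(\tau)\xi|^2d\tau\ge c|\xi|^2\qquad(0\le r\le1).
\]
Now let $\rho=\sqrt{(t-s)/2}\le1$ and $\xi'=e^{sB^{(r)}}\xi$. Since
$\rho\,\sigma_r(\rho^2\tau)=\sigma_{r\rho}(\tau)D_\rho$,
\[
\int_s^t|\sigma_r(\tau)\xi|^2d\tau
=\int_0^2|\sigma_{r\rho}(\tau)D_\rho\xi'|^2d\tau
\ge c|D_\rho\xi'|^2\ge c\rho^{4d+2}|\xi|^2 .\qedhere
\]
\end{proof}

Let $-1\le s<t\le 1$. We call $f$ a \emph{sub-solution} in
$K_\rho\times(s,t)$ if $f\in C([s,t];L^2(K_\rho))$, if $Xf$ and $\ptl_tf$ are
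locally in $L^2$ in the open cylinder, and if, for \emph{some} matrix $a$
satisfying $(H_1)$ and almost every time,
\begin{equation}\label{sub}
\int_{K_\rho}\big(\phi\,\ptl_tf+\langle aXf,X\phi\rangle\big)\,dy\le0
\qquad\text{for all }0\le\phi\in C_0^\infty(K_\rho).
\end{equation}
We call $g$ a \emph{super-solution} if $-g$ is a sub-solution. The matrix may
change from one function to another. The function $U_r$ is both a sub- and a
super-solution in any such cylinder whose closure $\Psi_r$ maps into
$\Omega$; it is continuous in time with values in $L^2$ because
$\ptl_tU_r\in L^2$. We need two routine facts.

(a) Mollification in $y$ commutes with $X$. Hence \eqref{sub} holds for every
compactly supported $\phi\ge0$ with $\phi,X\phi\in L^2$. If $f$ is locally
Lipschitz, then $\phi,X\phi\in L^1$ is enough.

(b) Let $\Phi$ be smooth and convex, with $\Phi'$ and $\Phi''$ bounded. If
$f$ is a sub-solution and $\Phi'\ge0$, or a super-solution and $\Phi'\le0$,
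then $\Phi(f)$ is a sub-solution: test with $|\Phi'(f)|\phi$ and drop the
term containing $\Phi''$. In particular $g^{-p}$ is a sub-solution if $p>0$
and $g$ is a super-solution with $\inf g>0$. By approximating $\Phi$, the
function $(f-l)_+$ is a sub-solution whenever $f$ is one and $l\in\R$.

For a bounded measurable set $S\subset\R^N$ and $-1\le s<t\le1$, define
\[
\Gamma_{s,t}(y)=\frac{\exp\big(-\frac14\langle\cC(s,t)^{-1}y,y\rangle\big)}
{(4\pi)^{N/2}\sqrt{\det\cC(s,t)}},\qquad
h_{S,s}(y,t)=\int_S\Gamma_{s,t}(y-y')\,dy'.
\]
The Fourier transform of $\Gamma_{s,t}$ is
$e^{-\langle\cC(s,t)\xi,\xi\rangle}$. So $h=h_{S,s}$ is non-negative, is
smooth for $t>s$, satisfies $\ptl_th=\sum_iX_i^2h$, and tends to
$\mathbf 1_S$ in $L^2$ as $t\downarrow s$. With $h(\cdot,s)=\mathbf 1_S$, it
is both a sub- and a super-solution, for the identity matrix.

\begin{lemma}
Let $\nu=N(2d+1)/2$. There are constants $C_0,c_0>0$ and $R\ge4$, depending
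only on $B$, such that
\begin{equation}\label{h1}
h_{S,s}(y,t)\le C_0(t-s)^{-\nu}|S|\qquad\text{for all }y,
\end{equation}
and, if $S\subset K_1$,
\begin{align}
h_{S,s}(y,t)&\ge2c_0|S|&&\text{for }|y|\le3,\ t-s\ge\tfrac12,\label{h2}\\
h_{S,s}(y,t)&\le c_0|S|&&\text{for }|y|\ge R-1.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Put $\tau=t-s$. By \eqref{gram},
$\Gamma_{s,t}(y)\le C_0\tau^{-\nu}e^{-c|y|^2/\tau}$, and
$\Gamma_{s,t}(y)\ge2c_0>0$ when $|y|\le4$ and $\frac12\le\tau\le2$. The upper
bound tends to zero as $|y|\to\infty$, uniformly in $0<\tau\le2$, so it is at
most $c_0$ for $|y|\ge R-2$ if $R$ is large. Now integrate over $S$.
\end{proof}

\section{Proof of Main Theorem}

Throughout this section
\[
q=\frac1{8\la^4},\qquad \cQ=K_R\times(-1,1),\qquad
\cQ'=K_1\times(-\tfrac14,1).
\]
The constants in the following three lemmas do not depend on $r$. We begin
with the energy inequality.

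\begin{lemma}
Let $f\ge0$ be a sub-solution and $g$ a super-solution in
$K_\rho\times(s,t)$, with $\inf g>0$. Suppose that one of them is locally
Lipschitz in this open cylinder. Then for every $\eta\in C_0^\infty(K_\rho)$,
\begin{equation}\label{key}
\int\eta^2\frac{f^2}{g^{q}}(y,t)\,dy\le\int\eta^2\frac{f^2}{g^{q}}(y,s)\,dy
+5\la^3\int_s^t\!\!\int|X\eta|^2\frac{f^2}{g^{q}}\,dy\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ and $\tilde a$ be the matrices of $f$ and $g$, and let
$I(\tau)=\int\eta^2f^2g^{-q}(y,\tau)\,dy$. The function $I$ is continuous on
$[s,t]$, since $f^2$ is continuous in $L^1$ while $g^{-q}$ is bounded and
continuous in measure. It is locally absolutely continuous in $(s,t)$, with
\[
I'=\int(\phi_1\ptl_tf-\phi_2\ptl_tg)\,dy,\qquad
\phi_1=2\eta^2fg^{-q},\quad\phi_2=q\eta^2f^2g^{-q-1}.
\]
For almost every time, $\phi_1,X\phi_1\in L^2$. Also $\phi_2,X\phi_2$ are in
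$L^2$ if $f$ is the Lipschitz function, and in $L^1$ if $g$ is. So by (a),
\[
I'\le\int\big(-\langle aXf,X\phi_1\rangle
+\langle\tilde aXg,X\phi_2\rangle\big)\,dy .
\]
Write $F=\eta Xf$, $G=\eta fg^{-1}Xg$ and $Z=fX\eta$. The last integrand is
$g^{-q}J$, where
\begin{align*}
J&=-2\langle aF,\,F-qG+2Z\rangle+q\langle\tilde aG,\,2F-(1+q)G+2Z\rangle\\
&\le-\frac2\la|F|^2-\frac q\la|G|^2+4q\la|F||G|+4\la|F||Z|+2q\la|G||Z| .
\end{align*}
By Young's inequality,
\begin{align*}
4q\la|F||G|&\le\tfrac1\la|F|^2+4q^2\la^3|G|^2,\\
4\la|F||Z|&\le\tfrac1\la|F|^2+4\la^3|Z|^2,\\
2q\la|G||Z|&\le\tfrac q{2\la}|G|^2+2q\la^3|Z|^2 .
\end{align*}
Our choice of $q$ gives $4q^2\la^3=q/(2\la)$. Hence $J\le5\la^3|Z|^2$, and
\eqref{key} follows by integration in time.
\end{proof}

In the first application $f$ is a truncated sub-solution. We choose $g$ large
on the set where $f$ is initially positive. If this set is small, then $g$
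falls below $2$ in a short time, and \eqref{key} forces $f$ to lose most of
its $L^2$ norm.

\begin{lemma}
If $v\ge0$ is a sub-solution in $K_3\times(-\frac12,1)$, then
\[
\sup_{\cQ'}v^2\le C\int_{-1/2}^1\int_{K_3}v^2\,dy\,dt .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ and a constant $H>0$ to be chosen, put
\[
\rho_k=1+2^{-k},\qquad t_k=-\tfrac14-2^{-k-3},\qquad
v_k=\big(v-(1-2^{-k})H\big)_+,
\]
\[
A_k=\max_{t_k\le t\le1}\int_{K_{\rho_k}}v_k^2(y,t)\,dy .
\]
Apply \eqref{key} with $f=v$, $g=1$ and $\eta=1$ on $K_2$, and average over
$s\in(-\frac12,-\frac38)$. This gives $A_0\le C\int_{-1/2}^1\int_{K_3}v^2$.
By homogeneity it is therefore enough to find $H=H(\la,B)$ such that
$A_0\le1$ implies $v\le H$ in $\cQ'$. As $\int_{K_1}(v-H)_+^2\,dy\le A_k$ for
all $k$ and all $t\ge-\frac14$, this will follow from
\begin{equation}\label{ind}
A_k\le\delta^k,\qquad\text{where }\delta=4^{-1-\nu}.
\end{equation}

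We prove \eqref{ind} by induction, using two more constants $M\ge1$ and
$0<\ve\le\frac1{16}$. Assume it for $k$, fix $t\in[t_{k+1},1]$, and set
\[
s=t-\ve4^{-k}\ge t_k,\qquad S=\{y\in K_{\rho_k}:v_{k+1}(y,s)>0\},\qquad
g=1+Mh_{S,s}.
\]
On $S$ we have $v_k(\cdot,s)\ge2^{-k-1}H$, so $|S|\le4^{k+1}H^{-2}\delta^k$.
By \eqref{h1} and the choice of $\delta$,
\begin{equation}\label{g2}
g(\cdot,t)\le1+4C_0M\ve^{-\nu}H^{-2}= 2\qquad\text{if }
H^2=4C_0M\ve^{-\nu}.
\end{equation}
Take $\eta\in C_0^\infty(K_{\rho_k})$ with $0\le\eta\le1$, $\eta=1$ on
$K_{\rho_{k+1}}$ and $|X\eta|\le C2^k$, and apply \eqref{key} with
$f=v_{k+1}\le v_k$. At time $s$ we have $g\ge M$ wherever $\eta f\ne0$, and
at all times $g\ge1$. Together with \eqref{g2} this gives
\[
2^{-q}\int_{K_{\rho_{k+1}}}v_{k+1}^2(y,t)\,dy
\le M^{-q}A_k+C_14^k(t-s)A_k=(M^{-q}+C_1\ve)A_k,
\]
where $C_1=C_1(\la,B)$. Fix $M$ large and $\ve$ small so that
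$2^q(M^{-q}+C_1\ve)\le\delta$, and then define $H$ by \eqref{g2}. These
choices do not depend on $k$, $t$ or $v$, and they give
$A_{k+1}\le\delta A_k$.
\end{proof}

In the second application $g$ is the rough function and $f$ is a truncation
of $h_{S,s}$.

\begin{lemma}
Let $U\ge0$ be a super-solution in $\cQ$, and let
$S=\{y\in K_1:U(y,-1)\ge1\}$. Then
\[
\inf_{\cQ'}U\ge c\,|S|^{1/q}.
\]
\end{lemma}

\begin{proof}
We may assume $|S|>0$. For $\ve>0$ let
\[
f=(h_{S,-1}-c_0|S|)_+,\qquad g=U+\ve .
\]
By (b), $f$ is a locally Lipschitz sub-solution, and
$f(\cdot,-1)\le\mathbf 1_S$. Take $\eta\in C_0^\infty(K_R)$ with $\eta=1$ on
$K_{R-1}$. By \eqref{h3} we have $fX\eta=0$, so the last term of \eqref{key}
vanishes. By \eqref{h2} we have $f\ge c_0|S|$ on $K_3\times[-\frac12,1]$.
Hence for $-\frac12\le t\le1$,
\[
c_0^2|S|^2\int_{K_3}g^{-q}(y,t)\,dy\le\int_Sg^{-q}(y,-1)\,dy\le|S| .
\]
By (b), Lemma 3.2 applies to $v=g^{-q/2}$. It gives $(U+\ve)^{-q}\le C/|S|$
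in $\cQ'$, and we let $\ve\to0$.
\end{proof}

\begin{rmk}
Applied to $U/l$ for each $l>0$, Lemma 3.3 gives the weak Harnack inequality
$l^q\,|\{y\in K_1:U(y,-1)\ge l\}|\le C(\inf_{\cQ'}U)^q$, with no covering
argument.
\end{rmk}

\noindent{\bf Proof of Theorem 1.1.}
Choose $r_0\in(0,1]$ so that $\Psi_{r_0}(\cQ)\subset\Omega''$ for all
$z_0\in\Omega'$, and fix such a point $z_0$. By \eqref{psi},
$\Psi_{\theta r}(y,t)=\Psi_r(D_\theta y,\theta^2t)$ for $0<\theta\le1$. So
the sets $\Psi_r(\cQ)$ increase with $r$, and for $\theta=1/R$, which we now
fix,
\begin{equation}\label{nest}
\Psi_{\theta r}(\cQ)\subset\Psi_r(\cQ').
\end{equation}
Below, $c'$ and $C'$ may also depend on $\Omega'$ and $\Omega''$. Lemma 3.2,
applied to $(\pm U_{r_0})_+$, gives
\begin{equation}\label{bdd}
|u|\le C'\|u\|_{L^2(\Omega'')}\qquad\text{in }\Psi_{\theta r_0}(\cQ).
\end{equation}

For $r\le\theta r_0$ let $\omega(r)=\osc_{\Psi_r(\cQ)}u$. If $\omega(r)>0$,
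the functions
\[
W=\frac{2\,(U_r-\inf_{\cQ}U_r)}{\omega(r)}\qquad\text{and}\qquad 2-W
\]
solve \eqref{flat} in $\cQ$ and take values in $[0,2]$. At time $-1$, one of
them is at least $1$ on at least half of $K_1$. By Lemma 3.3 that function is
at least $2\kappa$ in $\cQ'$, for some $\kappa=\kappa(\la,B)\in(0,\frac12]$.
With \eqref{nest} we obtain $\omega(\theta r)\le(1-\kappa)\omega(r)$. Define
$\gamma\in(0,1)$ by $\theta^\gamma=1-\kappa$. Iterating and using
\eqref{bdd}, we find
\[
\omega(r)\le C'r^\gamma\|u\|_{L^2(\Omega'')}\qquad(0<r\le\theta r_0).
\]

Finally,
\[
\Psi_r^{-1}(x,t)=\big(D_r^{-1}(e^{(t-t_0)B^T}x-x_0),\ r^{-2}(t-t_0)\big),
\]
so $\Psi_r(\cQ)$ contains the Euclidean ball with centre $z_0$ and radius
$c'r^{2d+2}$. Put $\alpha=\gamma/(2d+2)$. On every Euclidean ball of radius
$\rho\le c'$ centred in $\Omega'$, the oscillation of $u$ is then at most
$C'\rho^\alpha\|u\|_{L^2(\Omega'')}$. The averages of $u$ over these balls
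therefore converge uniformly, as $\rho\to0$, to a function which equals $u$
almost everywhere and obeys the same oscillation bound. Together with
\eqref{bdd}, this proves the theorem. \qed

\end{document}
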